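\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,hyperref}

\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Der}{D}
\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hm}{\mathscr{H}^{m}}
\newcommand{\Lm}{\mathscr{L}^{m}}
\newcommand{\cB}{\mathbf{B}}
\newcommand{\oB}{\mathbf{U}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Gr}{\mathbf{G}(n,m)}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\conc}{\mathbf{c}^{m}}

\title{A sharp majority criterion for rectifiability of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
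Let $\mu$ be a Radon measure over $\R^n$ which is absolutely continuous with respect to $\Hm$, and let $k+\alpha>1$. We prove that $\mu$ is carried by countably many $m$ dimensional submanifolds of class $(k,\alpha)$ if and only if, at $\mu$ almost every point, a fixed proportion greater than $1/2$ of the mass of each small ball of radius $r$ lies within distance $O(r^{k+\alpha})$ of a polynomial graph of bounded slope. The graph may change with $r$ and need not contain the centre of the ball. No positive density and no doubling condition is assumed. The same holds for class $1$ with a fixed plane. The constant $1/2$ is optimal for every order and dimension, and absolute continuity cannot be omitted. We also answer a question of Del Nin and Idu.
\end{abstract}

\paragraph{\small MSC-classes 2020.}{\small 28A75 (Primary); 28A78, 49Q15 (Secondary).}

\section{Introduction}

\textit{Throughout, $1\le m<n$ and $k\ge1$ are integers, $0\le\alpha\le1$ and $\gamma=k+\alpha$. Further notation follows the statements of the results.}

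\paragraph{Motivation.}
Rectifiability of class $(k,\alpha)$, introduced by Anzellotti and Serapioni \cite{AS94}, means that a set or a measure is carried by countably many submanifolds of that class. One would like to recognise it from the distribution of mass in small balls. Santilli \cite[3.8]{San19} calls a set $A$ approximately differentiable of order $(k,\alpha)$ at $a$ if there is one polynomial graph through $a$ with two properties. First, the part of $A\cap\cB(a,r)$ at distance greater than $\lambda r^\gamma$ from the graph has $\Hm$ measure $o(r^m)$, for some $\lambda$ if $\alpha>0$ and for every $\lambda>0$ if $\alpha=0$. Second, $A$ satisfies a lower mass bound along the tangent plane. His main theorem is the following.

\begin{Theorem}[Santilli\footnote{See \cite[1.2]{San19}. By \cite[5.4]{San19}, rectifiability already follows from the first property if $\Hm\restrict A$ is $\sigma$ finite.}]\label{santilli}
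Suppose $A\subseteq\R^n$ is $\Hm$ measurable and $\Hm(A)<\infty$. Then $(\Hm,m)$ rectifiability of class $(k,\alpha)$ of $A$ is equivalent to its approximate differentiability of order $(k,\alpha)$, with $m$ dimensional tangent plane, at $\Hm$ almost all of its points.
\end{Theorem}

A version for Carnot groups, again with one surface at each point and an exceptional set of density zero, has recently been obtained by Idu and Maiale \cite{IM26}. For $k=1$, Del Nin and Idu allow the plane to depend on the radius and the exceptional set to have small positive density.

\begin{Theorem}[Del Nin, Idu\footnote{See \cite[1.3]{DI22}; the constant has been converted to our normalisation.}]\label{delnin-idu}
Suppose $\alpha>0$, $A\subseteq\R^n$ is a Borel set, $\Hm(A)<\infty$ and $c=(1-2^{-m})240^{-m-1}$. Suppose that for $\Hm$ a.e.\ $a\in A$ we have $\bm\Theta^m_*(\Hm\restrict A,a)>0$ and there are $\lambda<\infty$ and affine $m$ dimensional planes $V_r$ with
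\[
\limsup_{r\to0}\frac{\Hm(A\cap\cB(a,r)\cap\{z:\bm\delta_{V_r}(z)>\lambda r^{1+\alpha}\})}{\bm\alpha(m)r^m}<c\,\bm\Theta^m_*(\Hm\restrict A,a).
\]
Then $A$ is $(\Hm,m)$ rectifiable of class $(1,\alpha)$.
\end{Theorem}

They leave open whether the lower density hypothesis can be removed, see \cite[1.4(ii)]{DI22}. Ghinassi \cite[\S1.5]{Ghi20} suggests using polynomials in place of planes to obtain criteria of higher order.

\paragraph{Results of the present paper.}
We determine exactly how much of the mass has to be close to a graph, for every order and for every measure absolutely continuous with respect to $\Hm$. For $a\in\R^n$, $T\in\Gr$ and $P:T\to T^\perp$ we write
\begin{gather*}
F_{a,T,P}(z)=T^\perp_\natural(z-a)-P(T_\natural(z-a)),\\
\Nb(a,r,T,P,w)=\cB(a,r)\cap\{z:|F_{a,T,P}(z)|\le w\}.
\end{gather*}
If $\gamma>1$, we denote by $\PP(\lambda,r)$ the set of pairs $(T,P)$ such that $T\in\Gr$, $P:T\to T^\perp$ is a polynomial function of degree less than $\gamma$, $\Der P(0)=0$, and $|P|\le\lambda r$ on $T\cap\cB(0,r)$. We do not require $P(0)=0$. Thus, if $\gamma\le2$, the sets $a+\gr P$ are all the affine planes within distance $\lambda r$ of $a$.

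\begin{Definition}\label{concentration}
Suppose $\mu$ is a Radon measure over $\R^n$ and $a\in\spt\mu$. The \emph{concentration of order $\gamma$} of $\mu$ at $a$ is
\begin{align*}
\conc_\gamma(\mu,a)&=\sup_{\lambda>0}\ \liminf_{r\to0}\ \sup_{(T,P)\in\PP(\lambda,r)}\frac{\mu(\Nb(a,r,T,P,\lambda r^\gamma))}{\mu(\cB(a,r))}&&\text{if }\gamma>1,\\
\conc_1(\mu,a)&=\inf_{\kappa>0}\ \sup_{T\in\Gr}\ \liminf_{r\to0}\frac{\mu(\Nb(a,r,T,0,\kappa r))}{\mu(\cB(a,r))}.
\end{align*}
\end{Definition}

\begin{Theorem}\label{main}
Suppose $\mu$ is a Radon measure over $\R^n$ and $\mu\ll\Hm$.

Then there is a countable union $R$ of $m$ dimensional submanifolds of class $(k,\alpha)$ such that
\[
\conc_\gamma(\mu,a)=1\ \text{ for $\mu$ a.e.\ }a\in R,\qquad
\conc_\gamma(\mu,a)\le\tfrac12\ \text{ for $\mu$ a.e.\ }a\notin R.
\]
Moreover $\R^n$ is countably $(\mu,m)$ rectifiable of class $(k,\alpha)$ if and only if $\conc_\gamma(\mu,a)>\frac12$ for $\mu$ a.e.\ $a$.
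\end{Theorem}

Approximate differentiability of $A$ at $a$ implies $\conc_\gamma(\Hm\restrict A,a)=1$, by \cite[3.11, 3.14]{San19}. Hence \ref{main} strengthens the sufficiency part of \ref{santilli} in three ways: almost half of the mass may be discarded in every ball, the graph may be chosen anew for every radius, and the measure is not assumed to live on a set of $\sigma$ finite $\Hm$ measure. It also shows that \ref{delnin-idu} holds with $c=\frac12$ and extends to every order.

To our knowledge \ref{main} is new also for $\gamma=1$. Federer's cone criterion assumes positive and finite upper density. The criterion of Naples, in which mass is measured relative to $\mu(\cB(a,r))$, assumes pointwise doubling. Both allow wide cones; see \cite[1.2, 1.3]{BN21}. The characterization of Badger and Naples \cite{BN21} applies to all Radon measures but involves a sum over all scales. For $\gamma=1$ the plane cannot be allowed to depend on $r$, see the discussion in \cite[\S1]{DI22}.

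If the exceptional set is compared with $r^m$ and the graphs are centred, then neither measurability nor any finiteness is needed.

\begin{Theorem}\label{arbitrary}
There is $\epsilon>0$, depending only on $n$, with the following property. Suppose $\gamma>1$, $A\subseteq\R^n$ is any set, and for every $a\in A$ there is $\lambda<\infty$ such that, for each sufficiently small $r>0$, some $(T,P)\in\PP(\lambda r,r)$ satisfies
\[
\Hm\big(A\cap\cB(a,r)\sim\Nb(a,r,T,P,\lambda r^\gamma)\big)\le\epsilon r^m.
\]

Then $A$ is countably $(\Hm,m)$ rectifiable of class $(k,\alpha)$.
\end{Theorem}

The class $\PP(\lambda r,r)$ contains all planes through $a$ and, for large $\lambda$, any fixed polynomial of degree less than $\gamma$ with $P(0)=0$ and $\Der P(0)=0$. We do not determine the best $\epsilon$.

The constant $\frac12$ is optimal in \ref{main} by \ref{sets}(\ref{sets:1}) and in \ref{delnin-idu} by \ref{sets}(\ref{sets:3}). The question of Del Nin and Idu has two answers. Positive lower density can be dropped if the planes pass through $a$, by \ref{arbitrary}. It cannot be dropped for general affine planes, even if the exceptional set has density zero, by \ref{sets}(\ref{sets:2}). Finally, the hypothesis $\mu\ll\Hm$ cannot be omitted from \ref{main}. For $\gamma=1$ this follows from \cite[Example 5.5]{CKRS10}, which is a purely unrectifiable measure in the plane with $\mathbf c^1_1=1$ almost everywhere. For $\gamma>1$ we show in \ref{singular} that no bound $\mu(\cB(x,r))\le r\,\omega(r)$ with $\omega(0+)=\infty$ can replace it when $m=1$.

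\paragraph{Notation and basic definitions.}
We follow \cite{Fed69} and \cite{San19}. In particular, measures are outer measures, $\sim$ is set difference, $\cB(a,r)$ and $\oB(a,r)$ are closed and open balls, and $\bm\alpha(m)$ is the volume of the unit ball of $\R^m$. We write $\bm\delta_A$ for the distance from $A$, $T_\natural$ for the orthogonal projection onto $T$, and $\gr P=\{\chi+P(\chi):\chi\in T\}$. A \emph{Lipschitz graph} is the graph of a Lipschitzian map $T\to T^\perp$ with $T\in\Gr$. For $S,T\in\Gr$ we abbreviate
\[
\|S-T\|=\|S_\natural-T_\natural\|=\|S^\perp_\natural\circ T_\natural\|.
\]

\emph{Higher order rectifiability.} Class $(k,\alpha)$ means class $k$ with derivatives of order $k$ locally H\"older continuous with exponent $\alpha$; class $(k,0)$ is class $k$. A set is \emph{countably $(\mu,m)$ rectifiable of class $(k,\alpha)$} if $\mu$ almost all of it is covered by countably many $m$ dimensional submanifolds of class $(k,\alpha)$. The word ``countably'' is omitted if its measure is finite.

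\emph{Growth.} A measure $\phi$ over $\R^n$ \emph{has growth $M$} if $1\le M<\infty$ and $\phi(\cB(x,r))\le Mr^m$ for all $x$ and $r$.

\emph{Density theorem.} If $\mu$ is a Radon measure and $E$ is any subset of $\R^n$, then $\mu(E\cap\cB(x,r))/\mu(\cB(x,r))\to1$ as $r\to0$ for $\mu$ a.e.\ $x\in E$, see \cite[2.8.18, 2.9.11]{Fed69}. For this reason the sets called $E$ below need not be measurable.

\paragraph{Organization of the paper.}
Section \ref{sec:graphs} compares the graphs attached to different radii. Section \ref{sec:first} contains the main step, \ref{core}, which produces a Lipschitz graph without any lower bound on the density. Theorems \ref{main} and \ref{arbitrary} are proved in section \ref{sec:higher}, and the examples are in section \ref{sec:examples}.

\section{Polynomial graphs carrying a majority of the mass}\label{sec:graphs}

In this section $\gamma>1$, $q=2\gamma^2$, $\lambda\ge1$ and $0<\delta\le\frac14$. Unless otherwise stated, $C$ denotes positive numbers depending only on $n,\gamma,\lambda,\delta$ and the growth $M$.

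\begin{Remark}\label{polynomials}
Let $Q$ be a polynomial function of degree at most $q$. If $|Q|\le w$ on a ball of radius $r$ then, by equivalence of norms, $\|\Der^iQ\|\le Cwr^{-i}$ on the concentric ball of radius $Lr$, where $C$ also depends on $L$. We use this without comment. We also need the Remez inequality of Brudnyi and Ganzburg \cite{BG73}: if $B\subseteq\R^m$ is a ball and $Y\subseteq B$ is measurable with $\Lm(Y)>0$, then
\[
\sup_B|Q|\le\big(4m\Lm(B)/\Lm(Y)\big)^q\sup_Y|Q|.
\]
\end{Remark}

\begin{Lemma}\label{propagation}
Suppose $\phi$ has growth $M$, $(T,P)\in\PP(\lambda,r)$, $w>0$, $0<\theta\le1$, and $G$ is a polynomial function on $\R^n$, with values in $\R$ or $\R^n$, of degree at most $2\gamma$. Suppose $|G|\le4\lambda r$ on $\cB(a,r)$ and
\[
\phi\big(\Nb(a,r,T,P,w)\cap\{z:|G(z)|\le w\}\big)\ge\theta r^m.
\]

Then $|G(a+\chi+P(\chi))|\le C\theta^{-q}w$ for $\chi\in T\cap\cB(0,2r)$.
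\end{Lemma}

\begin{proof}
The map $\psi(\chi)=a+\chi+P(\chi)$ sends $T\cap\cB(0,2r)$ into a ball $\cB(a,Cr)$ with Lipschitz constant at most $C$. On that ball $|G|\le Cr$ and $\|\Der G\|\le C$. So we may assume $w\le r$.

Let $Z$ be the set in the hypothesis, and choose a maximal family $\chi_1,\dots,\chi_I$ in $T_\natural[Z-a]$ with mutual distances at least $w$. Every $z\in Z$ is within $w$ of $\psi(T_\natural(z-a))$. Hence the balls $\cB(\psi(\chi_i),Cw)$ cover $Z$, and $\theta r^m\le CIw^m$. The disjoint balls $T\cap\oB(\chi_i,w/2)$ therefore form a subset of $T\cap\cB(0,2r)$ of measure at least $\theta r^m/C$. On it $|G\circ\psi|\le Cw$, because its image lies within $Cw$ of $Z$. Apply \ref{polynomials} to $G\circ\psi$.
\end{proof}

\begin{Remark}\label{two planes}
Taking $P=0$ and $G(z)=S^\perp_\natural(z-a)$, we see that
\[
\phi\big(\Nb(a,r,S,0,w)\cap\Nb(a,r,T,0,w)\big)\ge\theta r^m\quad\text{implies}\quad\|S-T\|\le C\theta^{-q}w/r.
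\]
This way of comparing planes is used in \cite{DI22}. Inequalities of Remez type are a standard tool for comparing jets, see for instance \cite{IM26}.
\end{Remark}

\begin{Definition}\label{majority}
A Radon measure $\mu$ satisfies the \emph{majority condition} at $a\in\spt\mu$, with constants $\lambda$, $\delta$ and $0<\rho\le1$, if for $0<r\le\rho$ there are $(T_r,P_r)\in\PP(\lambda,r)$ such that the sets $N_r=\Nb(a,r,T_r,P_r,\lambda r^\gamma)$ satisfy
\[
\mu(N_r)\ge(\tfrac12+2\delta)\,\mu(\cB(a,r)).
\]
In this situation we write $F_r=F_{a,T_r,P_r}$ and $\Sigma_r=a+\gr P_r$. Notice that $\Sigma_r$ is the zero set of $F_r$ and that $z-F_r(z)\in\Sigma_r$ for every $z\in\R^n$.
\end{Definition}

\begin{Lemma}\label{chain}
Suppose $\mu$ has growth $M$ and satisfies the majority condition at $a$, $0<s\le t\le\rho$, $0<\theta\le1$ and $\mu(\cB(a,s))\ge\theta t^m$.

Then $|F_t|\le C\theta^{-q-1}t^\gamma$ on $N_s$.
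\end{Lemma}

\begin{proof}
Since $|F_t|\le2\lambda t$ on $\cB(a,t)$, we may assume that $\theta^{-q-1}t^{\gamma-1}$ is smaller than any prescribed positive number depending on the same data as $C$.

Let $s\le r\le t$. If the part of $N_r$ on the sphere $\{z:|z-a|=r\}$ had measure at least $\delta\mu(\cB(a,r))$, then \ref{propagation} with $G(z)=(|z-a|^2-r^2)/r$ and $|\chi|=2r$ would give $3r\le C\theta^{-q}r^\gamma$, which we have excluded. Therefore
\begin{equation}\label{open ball}
\mu(N_r\cap\oB(a,r))\ge(\tfrac12+\delta)\,\mu(\cB(a,r))\quad\text{for }s\le r\le t.
\end{equation}

Put $r_0=s$. As long as $r_j<t$, let $r_{j+1}$ be the largest $r\le\min\{2r_j,t\}$ such that $\mu(\oB(a,r))\le(1+\delta)\mu(\cB(a,r_j))$. This number exists and exceeds $r_j$. Either it equals $2r_j$ or $t$, or else $\mu(\cB(a,r_{j+1}))\ge(1+\delta)\mu(\cB(a,r_j))$. Both $(t/s)^m$ and $\mu(\cB(a,t))/\mu(\cB(a,s))$ are at most $M/\theta$, so $r_J=t$ for some $J\le C/\theta$.

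The sets $N_{r_j}$ and $N_{r_{j+1}}\cap\oB(a,r_{j+1})$ lie in $\oB(a,r_{j+1})$. By \eqref{open ball} their intersection has measure at least $\delta\mu(\cB(a,r_j))\ge\delta\theta r_j^m$. Hence \ref{propagation} gives
\[
|F_{r_{j+1}}|\le C\theta^{-q}r_j^\gamma\quad\text{on }\Sigma_{r_j}\cap\cB(a,2r_j).
\]
Given $z\in N_s$, define $z_j\in\Sigma_{r_j}$ by $z_0=z-F_s(z)$ and $z_{j+1}=z_j-F_{r_{j+1}}(z_j)$. By induction and our smallness assumption,
\[
|z_j-z|\le C(j+1)\theta^{-q}r_j^\gamma\le r_j,\qquad z_j\in\cB(a,2r_j).
\]
Since $F_t(z_J)=0$, we conclude $|F_t(z)|\le C|z-z_J|\le C\theta^{-q-1}t^\gamma$.
\end{proof}

\begin{Lemma}\label{freezing}
Suppose $\mu$ has growth $M$ and satisfies the majority condition at $a$, and $\bm\Theta^m_*(\mu,a)>0$.

Then there are $\Lambda<\infty$, $T\in\Gr$ and a polynomial function $P:T\to T^\perp$ of degree less than $\gamma$ such that $P(0)=0$, $\Der P(0)=0$ and
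\[
N_r\subseteq\Nb(a,r,T,P,\Lambda r^\gamma)\quad\text{for all small }r.
\]
\end{Lemma}

\begin{proof}
We assume $\lambda\rho^{\gamma-1}\le1$ and allow $C$ to depend on the positive number $\inf\{r^{-m}\mu(\cB(a,r)):0<r\le\rho\}$. Let $r/2\le u\le r\le\rho$. By \ref{chain} we have $|F_r|\le Cr^\gamma$ on $N_u$, and then by \ref{propagation}
\begin{equation}\label{neighbours}
|F_r(a+\chi+P_u(\chi))|\le Cr^\gamma\quad\text{for }\chi\in T_u\cap\cB(0,r).
\end{equation}
Let $e(r)=\bm\delta_{\Sigma_r}(a)$. Since $N_r\neq\varnothing$, we have $e(r)\le2r$. Applying \eqref{neighbours} to a point of $\Sigma_{r/2}$ nearest to $a$, we get $e(r)\le e(r/2)+Cr^\gamma$. Summation gives $e(r)\le Cr^\gamma$, hence $|P_r(0)|=|F_r(a)|\le Cr^\gamma$. We now replace $P_r$ by $P_r-P_r(0)$, keeping the sets $N_r$. Both \eqref{neighbours} and the bound $|F_r|\le Cr^\gamma$ on $N_r$ persist.

The differential at $0$ of the polynomial in \eqref{neighbours} is now $(T_r^\perp)_\natural|T_u$. Thus $\|T_r-T_u\|\le Cr^{\gamma-1}$. Write $z\in\cB(a,r)$ as $z=y+v$, with $y\in\Sigma_u$ and $v=F_u(z)\in T_u^\perp$, and let $v'=(T_r^\perp)_\natural(v)$. Then $|v-v'|\le Cr^\gamma$ and $F_r(y+v')=F_r(y)+v'$. So \eqref{neighbours} yields
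\[
|F_r-F_u|\le Cr^\gamma\ \text{ on }\cB(a,r),\qquad\|\Der^iF_r(a)-\Der^iF_u(a)\|\le Cr^{\gamma-i}.
\]
The $F_r$ have degree less than $\gamma$, so these estimates can be summed over dyadic radii. As $r\to0$, the planes $T_r$ converge to some $T$ and the $F_r$ converge to a polynomial $F$ with $|F-F_r|\le Cr^\gamma$ on $\cB(a,r)$. The limit has the form $F_{a,T,P}$ with $P$ as required.
\end{proof}

\section{Rectifiability of class 1}\label{sec:first}

\begin{Lemma}\label{overlap}
Suppose $\mu$ is a Radon measure, $\delta>0$, $d=|x-y|>0$, $1\le i<K$ are integers, and $b_j=\min\{\mu(\cB(x,jd)),\mu(\cB(y,jd))\}$. For $i\le j<K$ let $X_j\subseteq\cB(x,jd)$ and $Y_j\subseteq\cB(y,jd)$ be Borel sets of measure at least $(\frac12+\delta)b_j$. Suppose $b_K<(1+\delta)^{K-i}b_i$.

Then $\mu(X_j\cap Y_j)\ge\delta b_i$ for some $j$.
\end{Lemma}

\begin{proof}
Choose $j$ with $b_{j+1}<(1+\delta)b_j$. Since $X_j\cup Y_j$ lies in both balls of radius $(j+1)d$, we have $\mu(X_j\cap Y_j)\ge(1+2\delta)b_j-b_{j+1}\ge\delta b_j$.
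\end{proof}

\begin{Lemma}\label{covering}
Suppose $H\subseteq\cB(x_0,t)$, $s:H\to[0,t]$, $S\in\Gr$ and
\begin{equation}\label{cone}
|S_\natural(x-y)|\ge\tfrac12|x-y|\quad\text{whenever }x,y\in H,\ 6|x-y|\ge\max\{s(x),s(y)\}.
\end{equation}

Then $\{x:s(x)=0\}$ lies in a Lipschitz graph, and $\{x:s(x)>0\}$ is covered by countably many balls $\cB(x_i,5s(x_i)/6)$, centred in that set, such that $\sum_is(x_i)^m\le(13t)^m$.
\end{Lemma}

\begin{proof}
The first assertion is immediate. Vitali's covering lemma gives a cover for which the balls $\cB(x_i,s(x_i)/6)$ are disjoint. By \eqref{cone}, the balls $S\cap\cB(S_\natural(x_i),s(x_i)/12)$ are disjoint too, and they lie in a ball of radius $13t/12$.
\end{proof}

\begin{Theorem}\label{core}
For every $\delta>0$ there is $\kappa>0$, depending only on $n$ and $\delta$, with the following property. Suppose $\mu$ is a Radon measure with growth $M$, $E\subseteq\spt\mu$, $\mu(E)>0$, $\rho>0$ and
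\[
\Phi=\sup\left\{\frac{\mu(E\cap\cB(x,r))^2}{r^m\,\mu(\cB(x,2r))}:x\in E,\ 0<r\le\rho\right\}.
\]
Suppose that, whenever $x\in E$ and $0\le s<t\le\rho$ satisfy $\mu(\cB(x,r))\ge\kappa\Phi r^m$ for $s<r\le t$, there is $S\in\Gr$ such that
\begin{equation}\label{flat majority}
\mu(\Nb(x,r,S,0,\kappa r))\ge(\tfrac12+\delta)\,\mu(\cB(x,r))\quad\text{for }s<r\le t.
\end{equation}

Then there is $E'\subseteq E$, contained in a Lipschitz graph, such that $\mu(E')>0$ and $\bm\Theta_*^m(\mu,x)>0$ for $x\in E'$.
\end{Theorem}

\begin{proof}
In this proof $C$ depends only on $n$. Let $\beta$ be the overlap constant in Besicovitch's covering theorem and $\Gamma=2^{m+3}\beta^2$. For an integer $K>13$ put
\[
\tau=K^{-n^2-n-1},\qquad\kappa=2^{-n-2}\tau^2\le(10K)^{-1}.
\]
We take $K$ so large that $CK^{-1}<\frac12$ in Step 4 and
\begin{equation}\label{choice of K}
\Gamma K^m<(1+\delta)^{K-13}\,2^{-m-1}\tau^2.
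\end{equation}

\emph{Step 1: an extremal ball.} Let $\nu=\mu\restrict E$. Since $0<\Phi\le M$, we can choose $x_0\in E$ and $0<t\le\rho$ such that the numbers
\[
u=t^{-m}\nu(\cB(x_0,t)),\qquad v=t^{-m}\mu(\cB(x_0,2t))
\]
satisfy $\Phi\le2u^2/v$. Then $\Phi\le2v$ and
\begin{equation}\label{extremal}
\nu(\cB(x,r))^2\le2u^2v^{-1}r^m\mu(\cB(x,2r))\quad\text{for }x\in E,\ 0<r\le t.
\end{equation}
Let $H$ be the set of $x\in E\cap\cB(x_0,t)$ such that
\[
v^{-1}\mu(\cB(x,r))\le2\beta u^{-1}\nu(\cB(x,r))\quad\text{for }0<r\le t.
\]
The rest of $E\cap\cB(x_0,t)$ is covered, with overlap at most $\beta$, by balls in $\cB(x_0,2t)$ which violate this inequality. Its measure is therefore at most $ut^m/2$, and $\mu(H)\ge ut^m/2$.

Fix $x\in H$ and let $g(r)=\mu(\cB(x,r))/(vr^m)$. Then $g(r)\le2^m\le\Gamma$ for $t/2\le r\le t$. For $r\le t/2$, the definition of $H$ and \eqref{extremal} give $g(r)^2\le\Gamma g(2r)$. By induction,
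\begin{equation}\label{upper}
\mu(\cB(x,r))\le\Gamma vr^m\quad\text{for }x\in H,\ 0<r\le t.
\end{equation}

\emph{Step 2: stopping radii.} For $x\in H$ let $s(x)$ be the supremum of those $0<r\le t$ for which $\nu(\cB(x,r))\le\tau ur^m$, with $s(x)=0$ if there are none. Applying \eqref{extremal} with radius $r/2$, we obtain
\begin{equation}\label{lower}
\mu(\cB(x,r))\ge2^{-m-1}\tau^2vr^m\ge\kappa\Phi r^m\quad\text{for }2s(x)<r\le t.
\end{equation}
Hence some plane $S_x$ satisfies \eqref{flat majority} for $2s(x)<r\le t$; it is arbitrary if $2s(x)\ge t$. Divide $H$ into at most $CK^{n^2+n}$ parts of diameter at most $t/K$, each having a plane $S$ such that $\|S_x-S\|\le(10K)^{-1}$ for all its points $x$.

\emph{Step 3: each part satisfies \eqref{cone}.} Otherwise a part contains $x$ and $y$ such that $d=|x-y|$ satisfies $6d\ge\max\{s(x),s(y)\}$ and $|S^\perp_\natural(x-y)|>d/2$. For $13\le j\le K$ the radius $jd$ exceeds $2s(x)$ and $2s(y)$ and is at most $t$. The sets
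\[
X_j=\Nb(x,jd,S_x,0,\kappa jd),\qquad Y_j=\Nb(y,jd,S_y,0,\kappa jd)
\]
lie within $d/5$ of $x+S$ and $y+S$ respectively, so they are disjoint. On the other hand, by \eqref{choice of K}, \eqref{upper} and \eqref{lower}, they satisfy the hypotheses of \ref{overlap} with $i=13$. This is a contradiction.

\emph{Step 4: conclusion.} If $s(x)>0$ then $\nu(\cB(x,5s(x)/6))\le\tau us(x)^m$. Applying \ref{covering} to each part, we get
\[
\mu(H\cap\{x:s(x)>0\})\le CK^{n^2+n}\tau ut^m=CK^{-1}ut^m<\mu(H).
\]
So $H\cap\{x:s(x)=0\}$ has positive measure. It is covered by finitely many Lipschitz graphs, and the lower density is positive on it by \eqref{lower}.
\end{proof}

\begin{Remark}
Stopping at low density and counting the stopping balls by projection is a familiar device, see for instance \cite{Leg99}. Here the choice of $\Phi$ replaces the hypothesis of positive upper density. The argument closes because the gain in \ref{overlap} is exponential in $K$, while all losses are polynomial.
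\end{Remark}

The next three lemmas serve to verify the hypothesis of \ref{core} when $\gamma>1$. The first is a standard fact.

\begin{Lemma}\label{weak doubling}
Suppose $\mu$ is a finite Radon measure and $\sigma>0$.

Then for $\mu$ a.e.\ $a$,
\begin{equation}\label{wd}
\mu(\cB(a,r^{1+\sigma}))\ge r^{(n+1)\sigma}\mu(\cB(a,r))\quad\text{for all small }r.
\end{equation}
\end{Lemma}

\begin{proof}
Let $0<s\le t$. A ball of radius $t$ is covered by $C(n)(t/s)^n$ Borel sets of diameter at most $s$, and the integral of $\mu(\cB(x,s))^{-1}$ over each of them is at most $1$. By Fubini's theorem,
\[
\int\frac{\mu(\cB(x,t))}{\mu(\cB(x,s))}\,d\mu x\le C(n)(t/s)^n\mu(\R^n).
\]
With $t_i=2^{-i}$ and $s_i=(t_i/2)^{1+\sigma}$, the series $\sum_it_i^{(n+1)\sigma}\mu(\cB(a,t_i))/\mu(\cB(a,s_i))$ therefore converges for $\mu$ a.e.\ $a$. When its $i$th term is at most $1$, the inequality in \eqref{wd} holds for $t_i/2<r\le t_i$.
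\end{proof}

\begin{Lemma}\label{heavy}
Suppose $\gamma>1$, $\epsilon>0$, and the Radon measure $\mu$ satisfies the majority condition at each point of $E$.

Then $\limsup_{r\to0}r^{-m-\epsilon}\mu(\cB(a,r))=\infty$ for $\mu$ a.e.\ $a\in E$.
\end{Lemma}

\begin{proof}
Let $Z(\epsilon)$ be the subset of $E$ where the upper limit is finite. It is a countable union of bounded sets $Y$ for which there is $L<\infty$ with $\mu(\cB(x,r))\le Lr^{m+\epsilon}$ for $x\in Y$ and $r\le1$. If $m+\epsilon>n$, covering $Y$ by $O(r^{-n})$ such balls shows $\mu(Z(\epsilon))=0$.

In general, the set $N_r$ at a point $a\in Y$ is covered by $O(r^{(1-\gamma)m})$ sets of diameter at most $r^\gamma$. By the density theorem, for $\mu$ a.e.\ $a\in Y$ and small $r$,
\[
\tfrac14\mu(\cB(a,r))\le\mu(Y\cap N_r)=O\big(r^{(1-\gamma)m}r^{\gamma(m+\epsilon)}\big)=O(r^{m+\gamma\epsilon}).
\]
Thus $\mu(Z(\epsilon)\sim Z(\gamma\epsilon))=0$. Finitely many iterations give $\mu(Z(\epsilon))=0$.
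\end{proof}

\begin{Lemma}\label{planes}
Suppose $\gamma>1$. There are $\sigma>0$ and $\epsilon>0$, depending only on $n$ and $\gamma$, with the following property. Suppose $\mu$ has growth $M$ and satisfies the majority condition and \eqref{wd} at $a$, and $\kappa>0$.

Then there is $0<\rho'\le\rho$ such that, whenever $0\le s<t\le\rho'$ and $\mu(\cB(a,r))\ge r^{m+\epsilon}$ for $s<r\le t$, some $S\in\Gr$ satisfies
\[
N_r\subseteq\Nb(a,r,S,0,\kappa r)\quad\text{for }s<r\le t.
\]
\end{Lemma}

\begin{proof}
Let $q$ and $C$ be as in section \ref{sec:graphs}. Choose $0<\sigma<1$ with
\[
\gamma(1-\sigma)-(q+1)(2n+2)\sigma\ge1+\sigma,
\]
and let $\epsilon=\sigma/(2q)$. Call $r$ \emph{heavy} if $\mu(\cB(a,r))\ge r^{m+\epsilon}$.

Let $r$ be small and heavy, and put $R=r^{1-\sigma}$. By \eqref{wd},
\[
\mu(\cB(a,r^{1+\sigma}))\ge r^{m+(n+2)\sigma}\ge r^{(2n+2)\sigma}R^m.
\]
So \ref{chain} gives $|F_R|\le Cr^{1+\sigma}$ on $N_u$ for $r^{1+\sigma}\le u\le r$. Taking $u=r^{1+\sigma}$ we infer $|P_R(0)|=|F_R(a)|\le Cr^{1+\sigma}$. Since $\Der P_R(0)=0$, we also have $|P_R(\chi)-P_R(0)|\le Cr^2/R=Cr^{1+\sigma}$ for $|\chi|\le r$. Hence $S_r=T_R$ satisfies
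\[
N_u\subseteq\Nb(a,u,S_r,0,Cr^{1+\sigma})\quad\text{for }r/2\le u\le r.
\]
If such a radius $u$ is heavy as well, then $\mu(N_u)\ge u^{m+\epsilon}/2$, and \ref{two planes} yields
\[
\|S_u-S_r\|\le Cr^{\sigma-q\epsilon}=Cr^{\sigma/2}.
\]
If $t$ is small and all radii in $(s,t]$ are heavy, summation gives $\|S_r-S_t\|\le Ct^{\sigma/2}$ for $s<r\le t$. We take $S=S_t$.
\end{proof}

\section{Rectifiability of higher order}\label{sec:higher}

\begin{Remark}\label{pointwise}
We use the following special case of \cite[5.4]{San19}. \emph{Suppose $\gamma>1$, $\Hm\restrict E$ is $\sigma$ finite, and for every $x\in E$ there is a smooth $m$ dimensional submanifold $B$ containing $x$ with $\bm\delta_B(y)=O(|y-x|^\gamma)$ as $E\ni y\to x$. Then $E$ is countably $(\Hm,m)$ rectifiable of class $(k,\alpha)$.} If $\alpha=0$, the cited theorem gives class $(k-1,1)$, and class $k$ follows from Whitney's theorem \cite[3.1.15]{Fed69}.
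\end{Remark}

\begin{Theorem}\label{positive piece}
Suppose $\mu$ is a Radon measure over $\R^n$, $\mu\ll\Hm$, $E\subseteq\spt\mu$, $\mu(E)>0$ and $\conc_\gamma(\mu,a)>\frac12$ for $a\in E$.

Then $\mu(E\cap B)>0$ for some $m$ dimensional submanifold $B$ of class $(k,\alpha)$.
\end{Theorem}

\begin{proof}
We repeatedly replace $E$ by a subset of positive measure, using countable subadditivity to make constants independent of the point.

By \cite[2.10.19(3)]{Fed69}, the set where $\bm\Theta^{*m}(\mu,\cdot)=\infty$ has $\Hm$ measure zero, hence $\mu$ measure zero. So the compact sets
\[
W_i=\cB(0,i)\cap\{x:\mu(\oB(x,r))\le ir^m\text{ for }0<r\le1\}
\]
cover $\mu$ almost all of $\R^n$. By the density theorem, $\mu\restrict W_i$ and $\mu$ have the same concentration at $\mu$ almost all points of $W_i$. We may therefore assume that $\mu$ is finite and has growth $M$, and that $\conc_\gamma(\mu,\cdot)>\frac12+2\delta$ on $E$ for some $\delta>0$. Let $\kappa$ be given by \ref{core}.

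Suppose $\gamma=1$. We may assume that there is $\rho>0$ such that each $x\in E$ has a plane satisfying \eqref{flat majority} for $0<r\le\rho$. By \ref{core}, $E$ meets a Lipschitz graph in positive $\mu$ measure. This graph is countably $(\Hm,m)$ rectifiable of class $1$ by \cite[3.2.29]{Fed69}, and the conclusion follows because $\mu\ll\Hm$.

Suppose $\gamma>1$. The majority condition holds at each point of $E$. By \ref{weak doubling} we may assume that the conclusion of \ref{planes} holds at each point of $E$ with the same $\rho'$. By \ref{heavy} and the density theorem, some $x\in E$ satisfies
\[
\limsup_{r\to0}r^{-m-\epsilon/2}\mu(E\cap\cB(x,r))=\infty,
\]
where $\epsilon$ is as in \ref{planes}. The number $\Phi$ associated in \ref{core} with a radius $\rho$ is at least $\mu(E\cap\cB(x,\rho))^2/(2^mM\rho^{2m})$. So we can choose $\rho\le\rho'$ with $\kappa\Phi\ge\rho^\epsilon$. For this $\rho$, the hypothesis of \ref{core} follows from \ref{planes}. Hence we may assume that $E$ lies in a Lipschitz graph and that $\mu$ has positive lower density on $E$.

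Now we apply \ref{freezing} and pass to a subset once more. We obtain new constants $\lambda\ge1$, $0<\theta\le1$, $\rho>0$ and, for each $x\in E$, one pair $(T^x,P^x)$ with $P^x(0)=0$ such that, for $0<r\le\rho$,
\begin{gather*}
(T^x,P^x)\in\PP(\lambda,r),\qquad\mu(\cB(x,r))\ge\theta r^m,\\
\mu(\Nb(x,r,T^x,P^x,\lambda r^\gamma))\ge(\tfrac12+\delta)\,\mu(\cB(x,r)).
\end{gather*}
Choose an integer $K>1$ with $MK^m<(1+\delta)^{K-1}\theta$. If $x,y\in E$ and $0<d=|x-y|\le\rho/K$, then \ref{overlap} provides $r$ with $d\le r\le(K-1)d$ and
\[
\mu\big(\Nb(x,r,T^x,P^x,\lambda r^\gamma)\cap\Nb(y,r,T^y,P^y,\lambda r^\gamma)\big)\ge\delta\theta K^{-m}r^m.
\]
Apply \ref{propagation} at the point $y$, with the pair $(T^y,P^y)$, $G=F_{x,T^x,P^x}$ and $\chi=0$. It gives
\[
\bm\delta_{x+\gr P^x}(y)\le|G(y)|\le C|x-y|^\gamma,
\]
with $C$ independent of $x$ and $y$. The conclusion follows from \ref{pointwise} and $\mu\ll\Hm$.
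\end{proof}

\begin{proof}[Proof of \ref{main}]
Let $B$ be an $m$ dimensional submanifold of class $(k,\alpha)$. Near $a\in B$ it is a graph over its tangent plane $T$. For small $r$, Taylor's theorem gives $B\cap\cB(a,r)\subseteq\Nb(a,r,T,P,\lambda r^\gamma)$. Here, if $\gamma>1$, $P$ consists of the Taylor terms of degree less than $\gamma$ and $\lambda$ is large; if $\gamma=1$, then $P=0$ and $\lambda>0$ is arbitrary. By the density theorem, $\conc_\gamma(\mu,a)=1$ for $\mu$ a.e.\ $a\in B$.

Since $\mu$ is $\sigma$ finite, exhaustion gives a countable union $R$ of such submanifolds with $\mu(B\sim R)=0$ for every $B$. By \ref{positive piece}, the set of $a\in\spt\mu\sim R$ with $\conc_\gamma(\mu,a)>\frac12$ has measure zero. All assertions follow.
\end{proof}

\begin{proof}[Proof of \ref{arbitrary}]
The hypothesis passes to subsets of $A$. We may therefore assume that it holds with the same $\lambda\ge1$ for all $a\in A$ and $0<r\le\rho\le1$. Let $\phi(Y)$ be the infimum of $\sum_ir_i^m$ over the countable covers of $A\cap Y$ by balls $\cB(x_i,r_i)$. This is a measure with growth $1$, and $\phi\le2^m\bm\alpha(m)^{-1}\Hm\restrict A$. Put $\beta=\min\{\gamma,2\}-1$ and $\eta=2^m\bm\alpha(m)^{-1}\epsilon$. For $x\in A$ and $r\le\rho$, the hypothesis gives planes $T_{x,r}$ such that
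\[
\phi(\cB(x,r)\sim N_{x,r})\le\eta r^m,\quad\text{where }N_{x,r}=\Nb(x,r,T_{x,r},0,2\lambda r^{1+\beta}).
\]
We shall fix $0<\tau<1$ depending only on $n$, and then take $\epsilon$ so small that $\eta\le2^{-m-2}\tau$.

Consider $H=A\cap\cB(x_0,t)$ with $t\le t_0$, where $t_0\le\rho$ is small in terms of $n,\gamma,\lambda,\tau$. For $x\in H$ let $S_x=T_{x,t}$, and let $s(x)$ be the supremum of those $0<r\le t$ with $\phi(\cB(x,r))\le\tau r^m$, or $0$ if there are none. If $s(x)<r\le r'\le\min\{2r,t\}$, then $\phi(N_{x,r}\cap N_{x,r'})\ge\tau r^m/2$. So \ref{two planes} gives $\|T_{x,r}-T_{x,r'}\|\le C\tau^{-q}r^\beta$. Summing and taking $t_0$ small, we get
\[
N_{x,r}\subseteq\Nb(x,r,S_x,0,r/100)\quad\text{for }s(x)<r\le t.
\]
Divide $H$ into at most $\Gamma=\Gamma(n)$ parts of diameter at most $t/8$, each having a plane $S$ with $\|S_x-S\|\le1/100$ for all its points $x$. Each part satisfies \eqref{cone}. Indeed, if $x$ and $y$ violated it and $d=|x-y|$, then $N_{x,8d}$ and $N_{y,8d}$ would be disjoint. Since $\cB(x,7d)\subseteq\cB(x,8d)\cap\cB(y,8d)$, we would get
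\[
\tau(7d)^m<\phi(\cB(x,7d))\le2\eta(8d)^m,
\]
which is false.

Take $\tau=13^{-n}/(4\Gamma)$. By \ref{covering}, the set $A\cap\cB(x_0,t)$ is covered by finitely many Lipschitz graphs and a set of $\phi$ measure at most $t^m/4$. The latter is covered by balls with $\sum_ir_i^m\le t^m/2$, and we repeat the argument in each of them. After $j$ repetitions the remainder is covered by balls with $\sum_ir_i^m\le2^{-j}t^m$. Hence countably many Lipschitz graphs cover $\Hm$ almost all of $A$.

Let $L$ be a compact subset of one of these graphs, let $Y\subseteq L$ be a Borel $\Hm$ hull of $A\cap L$, and let $\mu=\Hm\restrict Y$. Then $\mu$ agrees with $\Hm\restrict(A\cap L)$ on Borel sets, and it has density $1$ at $\Hm$ almost all points of $Y$ by \cite[3.2.19]{Fed69}. So $\conc_\gamma(\mu,a)\ge1-\epsilon/\bm\alpha(m)>\frac12$ for $\Hm$ a.e.\ $a\in A\cap L$. By \ref{main}, $A\cap L$ is countably $(\Hm,m)$ rectifiable of class $(k,\alpha)$.
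\end{proof}

\begin{Remark}
Suppose each $x\in A$ has one plane $S_x$ such that
\[
\Hm(A\cap\cB(x,r)\sim\Nb(x,r,S_x,0,r/100))\le\epsilon r^m\quad\text{for all small }r.
\]
Then the preceding proof, without the comparison of planes, shows that $A$ is countably $(\Hm,m)$ rectifiable of class $1$. Together with \ref{arbitrary}, this removes the $\sigma$ finiteness hypothesis from \cite[5.4]{San19} for every $(k,\alpha)$.
\end{Remark}

\section{Examples}\label{sec:examples}

\begin{Theorem}\label{sets}
Let $T=\R^m\times\{0\}$. For each of the following statements there is a Borel set $A\subseteq\R^n$ with $\Hm(A)=1$ which satisfies it.
\begin{enumerate}
\item\label{sets:1} $A$ is purely $(\Hm,m)$ unrectifiable and, for every $a\in A$ and $p<\infty$,
\[
\liminf_{r\to0}\frac{\Hm(A\cap\Nb(a,r,T,0,r^p))}{\Hm(A\cap\cB(a,r))}\ge\frac12.
\]
\item\label{sets:2} $A$ is purely $(\Hm,m)$ unrectifiable, and for every $a\in A$ there are translates $V_r$ of $T$ such that, for every $p<\infty$,
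\[
\lim_{r\to0}r^{-m}\Hm(A\cap\cB(a,r)\cap\{z:\bm\delta_{V_r}(z)>r^p\})=0.
\]
\item\label{sets:3} $A$ has density $1$ at $\Hm$ almost all of its points, and meets every $m$ dimensional submanifold of class $(1,\beta)$, $\beta>0$, in $\Hm$ measure zero. For every $a\in A$ there are translates $V_r$ of $T$ such that, for every $p<\infty$ and all small $r$,
\[
\Hm(A\cap\cB(a,r)\cap\{z:\bm\delta_{V_r}(z)>r^p\})\le\tfrac12\bm\alpha(m)r^m.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $w_0=1$. For $j\ge1$ put $u_j=(w_{j-1}/8)^j$ and $w_j=\ell_j/b_j$, where in the three cases
\[
\begin{array}{llll}
(\ref{sets:1})&b_j=2,&h_j=u_j,&\ell_j=u_j^{m+1},\\
(\ref{sets:2})&b_j=j+1,&h_j=u_j,&\ell_j=u_j^{m+1},\\
(\ref{sets:3})&b_j=2,&h_j=2^{-j}u_j,&\ell_j=u_j.
\end{array}
\]
In all cases $w_{j-1}/\ell_j$ is an integer, $h_{j+1}\le(w_j/8)^{j+1}$ and $h_{j+1}\le\frac18h_j^{(j+1)/2}$. Let $I=[0,1)^m$, $D_j=I\cap\{\chi:\chi_1\in\ell_j\mathbf Z+[0,w_j)\}$ and
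\[
f_j=\sum_{i\le j}h_i\mathbf 1_{D_i},\qquad f=\lim_{j\to\infty}f_j,\qquad\psi(\chi)=(\chi,f(\chi),0,\dots,0),\qquad A=\psi[I].
\]
Then $f_j$ is constant on the grid cubes of side $w_j$, its distinct values differ by at least $h_j$, and $0\le f-f_j\le2h_{j+1}=o(w_j)$.

\emph{The measure.} We have $\Hm(\psi[Y])=\Lm(Y)$ for Borel sets $Y\subseteq I$. Indeed, projection gives the lower bound, and covering by grid cubes gives the upper bound up to a constant factor. To remove the factor, fill all but an arbitrarily small fraction of the unit cube with finitely many disjoint balls, copy this pattern into each cube of side $w_j$, and let $j\to\infty$. The map $\psi$ increases the diameters of these balls by a factor $1+o(1)$.

\emph{Approximation.} Let $a=\psi(\chi)$ and $h_j/2\le r<h_{j-1}/2$. The projection of $A\cap\cB(a,r)$ lies in $W\cap\cB(\chi,r)$, where $W=\{\zeta:f_{j-1}(\zeta)=f_{j-1}(\chi)\}$. So $A\cap\cB(a,r)$ consists of the part above $D_j$ and the remaining part, and each lies within $2h_{j+1}=o(r^p)$ of a translate of $T$. One of them has measure at most $\frac12\bm\alpha(m)r^m$, which gives the estimate in (\ref{sets:3}). In case (\ref{sets:2}) we have $\ell_j\le r$, so the part above $D_j$ has measure $O(r^m/b_j)$, as required.

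In case (\ref{sets:1}) let $v=\Lm(W\cap\cB(\chi,r))$. Since $W$ contains a cube of side $w_{j-1}\ge h_j$ containing $\chi$, we have $v\ge h_j^m/C(m)$. The set $W$ is a union of grid cubes of side $\ell_j$. If one of them lies in $\cB(\chi,r-\ell_j)$, then $\psi$ maps half of it into $\Nb(a,r,T,0,2h_{j+1})$. The other cubes meet $\cB(\chi,r)$ in a shell of measure $O(\ell_j)=o(v)$. This proves the estimate in (\ref{sets:1}).

\emph{Unrectifiability.} Suppose $A$ meets an $m$ dimensional submanifold $B$ of class $1$ in positive measure. The critical values of $T_\natural|B$ have $\Lm$ measure zero. Hence $f$ agrees, on a Borel set $Y$ with $\Lm(Y)>0$, with a function $g$ defined on an open set and of the same class as $B$. The sets $D_j$ are independent and $\sum_j\Lm(D_j)=\sum_j1/b_j=\infty$. So almost every $\chi\in Y$ is a density point of $Y$ which belongs to infinitely many $D_j$. For such $j$, if large, the grid cube of side $\ell_j$ containing $\chi$ contains a point $\zeta\in Y\sim D_j$, and
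\begin{equation}\label{jump}
|\zeta-\chi|\le\sqrt m\,\ell_j,\qquad|g(\zeta)-g(\chi)|\ge h_j/2.
\end{equation}
This is impossible in cases (\ref{sets:1}) and (\ref{sets:2}), where $h_j/\ell_j\to\infty$.

In case (\ref{sets:3}), $f$ is a sum of step functions of $\chi_1$ whose total variations are at most $2h_j/\ell_j=2^{1-j}$. So $A$ lies in the product of a rectifiable curve and a cube, and has density $1$ almost everywhere. Moreover $\Der f=0$ almost everywhere, whence $\Der g=0$ almost everywhere on $Y$. If $B$ were of class $(1,\beta)$, then \eqref{jump} would give $2^{-j}=O(\ell_j^\beta)$ along a subsequence. This is false, since $\ell_j^{1/j}\to0$.
\end{proof}

\begin{Remark}
The construction is a variant of the one used by Tolsa \cite[\S2]{Tol19} to show that square functions of the $\beta_p$ numbers with $p<2$ do not detect rectifiability. In particular, the set in \ref{sets}(\ref{sets:2}) is essentially his.
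\end{Remark}

\begin{Theorem}\label{singular}
Suppose $m=1$, $n=2$, $\gamma>1$, and $\omega(r)\to\infty$ as $r\to0$.

Then there is a Radon probability measure $\mu$ over $\R^2$ such that $\mu(\cB(x,r))\le r\,\omega(r)$ for all $x$ and all small $r$, $\mathbf c^1_\gamma(\mu,\cdot)=1$ on $\spt\mu$, and $\mu(B)=0$ for every one dimensional submanifold $B$ of class $(k,\alpha)$.
\end{Theorem}

\begin{proof}
Let $L_j=j+3$, $\Delta_j=\prod_{i=1}^j(L_i^2/2)$ and $w_0=h_0=1$. Choose $\ell_j>0$ inductively, and put $w_j=\ell_j/L_j$ and $h_j=L_j\ell_j^\gamma$, so that $w_{j-1}/(L_j\ell_j)$ is an integer not less than $10$ and
\[
4h_j\le\min\{h_{j-1},w_{j-1}^{\gamma+1}\},\qquad\omega\ge4\Delta_{j+1}\ \text{ on }(0,w_j].
\]
Start with $[0,1]\times\{0\}$. At step $j$, divide each segment into cells of length $L_j\ell_j$. Replace the cell with left endpoint $z$ by two horizontal segments of length $w_j$, with left endpoints $z$ and $z+(\ell_j,h_j)$, each carrying half of its mass. The new segments have linear density $\Delta_j$. Let $\mu$ be the limit measure.

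The part of $\spt\mu$ arising from a segment of step $j$ is called a \emph{piece}; it lies within $\frac13\min\{h_j,w_j^{\gamma+1}\}$ of that segment. Two pieces arising from the same cell form a \emph{pair}. Projection to the first axis gives
\[
\mu(\cB(x,r))\le4\Delta_jr\le r\,\omega(r)\quad\text{for }w_j\le r<w_{j-1},\ j\ge2.
\]

Let $x\in\spt\mu$ and $\ell_j/2\le r<\ell_{j-1}/2$. Then $\cB(x,r)$ meets only one piece of step $j-1$. If $r\ge L_j\ell_j/2$, this piece lies within $2h_j\le2^{\gamma+1}r^\gamma$ of a horizontal line. If $r<L_j\ell_j/2$, the ball meets only one pair of step $j$. This pair lies within $2\ell_j^\gamma\le2^{\gamma+1}r^\gamma$ of the line through $z$ and $z+(\ell_j,h_j)$. Hence $\mathbf c^1_\gamma(\mu,x)=1$.

Suppose $\mu(B)>0$. By martingale convergence there is $x\in B\cap\spt\mu$ such that the relative measure of $B$ in the pair of step $j$ containing $x$ tends to $1$. For large $j$, the piece containing $x$ then contains a point of $B$ whose horizontal distance from $x$ is between $w_j/10$ and $w_j$, and whose vertical distance is at most $w_j^{\gamma+1}$. It follows that, near $x$, the curve $B$ is the graph of a function $g$ whose nonconstant Taylor terms of degree less than $\gamma$ vanish. Thus $g(x_1+t)-g(x_1)=O(|t|^\gamma)$. But the other piece of the pair also meets $B$, at horizontal distance at most $2\ell_j$ and vertical distance at least $L_j\ell_j^\gamma/2$ from $x$. This contradicts $L_j\to\infty$.
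\end{proof}

\end{document}
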